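# The sharp periodicity threshold and the phase diagram of generalized Ramsey–Turán densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak R_q(p)$ be the limiting maximum density of $K_q$ in $K_p$-free graphs with sublinear independence number. Balogh, Magnan and Palmer proved that the extremal structure conjectured by Balogh, Liu and Sharifzadeh is correct for $p\ge5q$. We replace $5$ by the optimal constant $c_*\approx2.736$. For every $q\ge3$, the conjecture holds for $p\ge c_*q+1$ and fails for $2q\le p\le c_*q-7$. We also locate the second threshold of the conjecture, at $p-q\sim q/\sqrt{2\log_2q}$. Finally, for all $p$ and $q$ we determine the number of parts of the extremal construction up to an absolute additive constant.

## 1. Introduction

Let $\mathrm{RT}(n,\#K_q,K_p,\alpha n)$ be the maximum number of copies of $K_q$ in an $n$-vertex $K_p$-free graph with independence number at most $\alpha n$. Put
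$$\mathfrak R_q(p)=\lim_{\alpha\to0}\lim_{n\to\infty}n^{-q}\,\mathrm{RT}(n,\#K_q,K_p,\alpha n).$$
Throughout, $q\ge3$, $p\ge q+2$ and $N=p-1$.

### 1.1 The known reduction

A *configuration* is a list of *parts*. Part $i$ consists of $k_i\ge1$ *cells*, each of weight $x_i\ge0$. It has *type* $k_i$, *mass* $k_ix_i$ and *cost* $k_i+1$. Parts of types 1 and 2 are *singles* and *doubles*. A configuration models a complete join of multipartite Bollobás–Erdős graphs, with density $1/2$ between cells of one part and density $1$ between parts.

For a set $S$ of cells, let $I(S)$ be the number of pairs in $S$ that lie in a common part. The *weight* of $S$ is $2^{-I(S)}$ times the product of its cell weights. The total weight $Z_\ell$ of all $\ell$-sets is given by
$$Z(z)=\sum_\ell Z_\ell z^\ell=\prod_iQ_{k_i}(x_iz),\qquad Q_k(z)=\sum_{\ell=0}^k\binom k\ell2^{-\binom\ell2}z^\ell .$$

Let $t_0=\min\{N-q,\lfloor N/2\rfloor\}$. For $1\le t\le t_0$, there is exactly one multiset of $t$ types that differ by at most one and have total cost $N$. It has $N-t\ge q$ cells. Let $F(t)$ be the maximum of $Z_q$ for these types, over all weights of total mass $q$.

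**Theorem A** (Gao, Jiang, Liu and Sankar [4]). *We have $q^q\mathfrak R_q(p)=\max_{t}F(t)$. Moreover, every configuration of cost $N$ and mass $q$ has $Z_q\le q^q\mathfrak R_q(p)$.*

This is [4, Theorem 1.4] in the weighted form in which it is proved there (Theorem 2.4 and Section 3). Call $t$ *optimal* if it maximizes $F$. Theorem A leaves open which $t$ is optimal. The conjecture of Balogh, Liu and Sharifzadeh [1], restated as [2, Conjecture 3.1], says that **$t_0$ is optimal**.

### 1.2 Previous results

The best results I know of are the following.

* Balogh, Magnan and Palmer [2] proved the conjecture for $p\ge5q$. Independently, [4] proved it for $p>q^2(q-1)/2+q$.
* It holds for $q=3$ [1] and $q=4$ [2, 4]. The case $q=5$ is solved in [2].
* It holds for $p\le q+4$ and, for large $q$, for $p-q$ up to about $q/\log q$ [2, Theorem 1.6 and Section 6].
* It fails for $q=5$ and $p\in\{10,11\}$ [2, 4], and for $2q\le p\le2.08q$ when $q$ is large [4]. Further counterexamples are in [2, Section 3].

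### 1.3 New results

For $y>0$ put
$$\Delta(y)=\log\frac{(y+4)^3}{8(y^2+8y+8)}-\frac{y(y-2)}{y^2+8y+8},\qquad\text{so that}\qquad\Delta'(y)=\frac{y(y-2)(y^2+8y+24)}{(y+4)(y^2+8y+8)^2}.$$
We have $\Delta(0)=0$, $\Delta(4.38)\approx-1.7\cdot10^{-4}$ and $\Delta(4.39)\approx7.7\cdot10^{-5}$. Hence $\Delta$ has a unique positive zero $y_*$, and $4.38<y_*<4.39$. Define
$$c_*=\frac{2(y_*^2+8y_*+8)}{y_*(y_*+6)}\approx2.736 .$$

**Theorem 1.** *Let $q\ge3$.*

*(a) If $p\ge c_*q+1$, then $t_0$ is the only optimal value. Thus for such $p$,*
$$\mathfrak R_q(2h+1)=\binom hq h^{-q},\qquad \mathfrak R_q(2h)=\max_{0\le x\le1}\,[z^q]\Big(1+xz+\frac{x^2z^2}8\Big)\Big(1+\frac{1-x}{h-2}z\Big)^{h-2}.$$

*(b) If $2q\le p\le c_*q-7$, then $t_0$ is not optimal.*

**Theorem 2.** *Let $k\ge1$ be an integer.*

*(a) If $q<2^{\binom{k+1}2}$ and $p\le q+1+q/k$, then $t_0$ is the only optimal value.*

*(b) If $q\ge6\cdot2^{\binom k2}$ and $q+2+q/k<p\le2q$, then $t_0$ is not optimal.*

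Let $q\ge64$, and let $\kappa=\sqrt{2\log_2q}+O(1)$ be the least positive integer with $q<2^{\binom{\kappa+1}2}$. Then $q\ge8\cdot2^{\binom{\kappa-1}2}$. So the conjecture

* holds for $p\le q+1+q/\kappa$,
* fails for **every** $p$ with $q+2+q/(\kappa-1)<p\le c_*q-7$,
* holds again for $p\ge c_*q+1$.

The next theorem says what replaces the conjecture. For $0<\lambda<1$ put
$$g_k(\lambda)=\max_{\xi>0}\big(\log Q_k(\xi)-\lambda k\xi\big),\qquad m_k(\lambda)=-\lambda g_k'(\lambda).$$
Let $\lambda_k$ be the least positive solution of $g_k(\lambda)/(k+1)=g_{k+1}(\lambda)/(k+2)$, and set
$$\alpha_k=\frac{m_k(\lambda_k)}{k+1},\qquad\beta_k=\frac{m_{k+1}(\lambda_k)}{k+2},\qquad\beta_0=0 .$$
Section 5 shows that $\alpha_1<\beta_1<\alpha_2<\beta_2<\cdots\to1$ and that $\alpha_1=1/c_*$. Let $T$ be the continuous function on $[0,1)$ that equals $1/(k+1)$ on $[\beta_{k-1},\alpha_k]$ and is affine on each $[\alpha_k,\beta_k]$.

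**Theorem 3.** *There is an absolute constant $C$ such that, for all $q\ge3$ and $p\ge q+2$, every optimal $t$ satisfies*
$$|t-N\,T(q/N)|\le C .$$

So there are infinitely many phase transitions. The first ones occur at $p/q\approx2.74,\ 2.54,\ 1.55,\ 1.42,\ 1.34,\ 1.26$. These decimals are for orientation only and are not used in the proofs.

**Corollary 4.** *(a) For each $k\ge2$ there is $C_k$ such that, if $\beta_{k-1}N+C_k\le q\le\alpha_kN-C_k$, then every optimal $t$ is $\lfloor N/(k+1)\rfloor$ or $\lceil N/(k+1)\rceil$. If also $p=(k+1)h+1$ for an integer $h$, then*
$$\mathfrak R_q(p)=(kh)^{-q}\,[z^q]Q_k(z)^h .$$

*(b) Let $q\to\infty$ with $q/p\to x\in(0,1)$. If $x\in[\alpha_k,\beta_k]$, put $\lambda=\lambda_k$. If $x\in(\beta_{k-1},\alpha_k)$, define $\lambda$ by $m_k(\lambda)=(k+1)x$. Then*
$$\frac1q\log\big(q!\,\mathfrak R_q(p)\big)\to\log\lambda+\frac{g_k(\lambda)}{(k+1)x}.$$

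As in [2, 4], we replace a few parts by others of the same total cost. There are three new ingredients. The replacement is allowed to change the mass. Optimal cell weights are read as the marginals of a random clique. Real-rootedness is used to control the rest of the configuration.

## 2. Extremal configurations

Comparing coefficients gives
$$Q_k'(z)=kQ_{k-1}(z/2),\qquad Q_k(z)=Q_{k-1}(z)+zQ_{k-1}(z/2).\tag{1}$$

**The zeros of $Q_k$ are real and negative.** This is a case of a classical theorem of Laguerre, and it has a short direct proof. Suppose inductively that $Q_k$ has zeros $-\rho_1,\dots,-\rho_k$ with $\rho_1>0$ and $\rho_{i+1}>2\rho_i$. By (1), $Q_{k+1}$ has sign $(-1)^i$ at both $-\rho_i$ and $-2\rho_i$. So $Q_{k+1}(-z)$ has a zero in each of $(0,\rho_1),(2\rho_1,\rho_2),\dots,(2\rho_k,\infty)$, and the induction continues.

By Newton's inequalities, the coefficients of any product of polynomials $Q_k(xz)$ are therefore log-concave, with no internal zeros.

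Fix an optimal $t$. Among the weights attaining $F(t)$, choose one with $\sum x_i^2$ least, and call this configuration *extremal*. Write
$$s=N-t,\qquad d=s-q,\qquad K=\max_ik_i .$$

**Parts of equal type have equal weight.** Factoring $Q_k$ into linear factors shows that averaging two such weights decreases no coefficient of $Z$.

**All weights are positive.** By (1), differentiating $Z$ with respect to the mass of part $i$ replaces $Q_{k_i}(x_iz)$ by $zQ_{k_i-1}(x_iz/2)$. The resulting derivative of $Z_q$ equals $Z_{q-1}$ if $x_i=0$, and is strictly smaller if $x_i>0$. Moving mass to a part of weight zero would thus increase $Z_q$.

It follows that these derivatives are all equal. As the total mass is $q$, Euler's identity shows that they equal $Z_q$. Let $\mathbf S$ be a random $q$-set of cells, chosen with probability proportional to its weight. Then
$$\mathbb E\,|\mathbf S\cap\text{part }i|=k_ix_i .\tag{2}$$
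So each cell lies in $\mathbf S$ with probability equal to its weight. In particular, $x_i\le1$.

A *block* is a set of parts. Given a block of mass $M$, write $Z=BW$, where $B=\sum B_jz^j$ is the polynomial of the block. Put
$$w_j=[z^{q-j}]W,\qquad J=|\mathbf S\cap\text{block}|,\qquad\pi_j=\Pr(J=j)=B_jw_j/Z_q .$$
The sequence $(w_j)$ is log-concave, and $\mathbb EJ=M$.

Replace the block by one of the same cost, with polynomial $\tilde B$ and mass $\tilde M$. Rescaling to total mass $q$ and applying Theorem A gives the **exchange inequality**
$$\frac{[z^q]\tilde BW}{Z_q}\le\Big(1+\frac{\tilde M-M}q\Big)^q\le e^{\tilde M-M}.\tag{3}$$

A double of mass $v$ has polynomial $P(vz)$, where $P(y)=1+y+y^2/8$.

Lemma 5(a) and the bound on $d$ in Lemma 6 are essentially Claims 5.5 and 5.7 of [2]. We prove them in the form we need.

**Lemma 5.** *(a) Cells in parts of type $K$ have the least weight.*

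*(b) For a block consisting of a single of mass $u$ and a double of mass $v$,*
$$w_2(6-8u/v)=vw_3(2u/v-1).\tag{4}$$
*In particular, $1/2\le u/v\le3/4$.*

*Proof.* (a) Take a block of two parts, of types $K$ and $K-1$, with cell weights $x$ and $x'$. Put $U(z)=Q_{K-1}(xz)$ and $V(z)=Q_{K-2}(x'z)$, with coefficients $U_i$ and $V_i$. By (1), equality of the two mass derivatives reads
$$[z^{q-1}]\,W(z)\Big(U(\tfrac z2)V(z)-U(z)V(\tfrac z2)+(x'-x)zU(\tfrac z2)V(\tfrac z2)\Big)=0 .$$
Suppose $x>x'$. Then $V_i/U_i$ is nonincreasing, so
$$U(\tfrac z2)V(z)-U(z)V(\tfrac z2)=\sum_{i>j}(2^{-i}-2^{-j})(U_iV_j-U_jV_i)z^{i+j}$$
has nonpositive coefficients. The last term contributes a strictly negative amount, since $WUV$ has degree $s-2\ge q-2$. This is a contradiction.

(b) The difference of the two mass derivatives of $B$ is
$$zP(vz)-z(1+uz)P'(vz)=(3v/4-u)z^2+(v^2/8-uv/4)z^3.$$
This gives (4). The bounds follow because $w_2\ge0$ and $w_3>0$. ∎

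For $K\ge3$ put $L_K=2^{K-2}\big(\frac K{K-1}\big)^{K-1}-K$. Then $L_3=3/2$, $L_K>5$ for $K\ge4$, and $L_K=\Theta(2^K)$.

**Lemma 6.** *Suppose $K\ge3$, and let $x$ be the least cell weight. Then $d\le q/L_K$ and $Z_{q+1}/Z_q\le2^{1-K}x/L_K$.*

*Proof.* Let the block be one part of type $K$. Replace it by parts of types $K-2$ and $1$, with all cell weights equal to $Kx/(K-1)$. The mass is unchanged, and
$$f_j:=\frac{\tilde B_j}{B_j}=\Big(\frac K{K-1}\Big)^j\,\frac{(K-j)\big(K-1+j(2^{j-1}-1)\big)}{K(K-1)} .$$
Here $f_0=f_1=1$, $f_K=0$ and $f_2=K(K-2)(K+1)/(K-1)^3>1$. For $3\le j<K$ we also have $f_j>1$, because $2^{j-1}-1\ge j$ and $(K-j)(K-1+j^2)\ge K(K-1)$.

By (3), $\pi_K\ge\sum_{j=2}^{K-1}(f_j-1)\pi_j$. Since $\Pr(J\ge2)>0$, this forces $w_K>0$. Keeping only the term $j=K-1$ gives
$$w_{K-1}/w_K\le2^{1-K}x/L_K .$$
By log-concavity, $w_{j-1}\le(2^{1-K}x/L_K)\,w_j$ for all $j\le K$. As $Z_{q+1}=\sum_jB_jw_{j-1}$, the second claim follows.

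Each $(q-K)$-set outside the block has $d$ one-cell extensions outside the block. Each extension multiplies its weight by at least $2^{1-K}x$. Hence $(q-K+1)w_{K-1}\ge d\,2^{1-K}x\,w_K$, which gives the first claim. ∎

## 3. Proof of Theorem 1

Write $P(y)^2=\sum\gamma_jy^j$, so that $(\gamma_0,\dots,\gamma_4)=(1,2,\frac54,\frac14,\frac1{64})$. Define
$$\bar r(y)=\frac{y+6}{2y+8},\qquad\bar v(y)=\frac{yP'(y)}{P(y)},\qquad\bar u(y)=\frac{y\bar r(y)}{1+y\bar r(y)}=\bar r(y)\bar v(y).$$
Then $\bar r$ is decreasing, $\bar u$ is increasing, and $1+y\bar r=P/P'$. Direct substitution gives
$$2\bar v-3\bar u=\frac{y(y-2)}{y^2+8y+8},\qquad\Delta(y)=\log\frac{P(y)^2}{(1+y\bar r)^3}-(2\bar v-3\bar u).\tag{5}$$
Let $r_*,u_*,v_*$ be the values of $\bar r,\bar u,\bar v$ at $y_*$. Then $c_*=2/u_*$ and
$$P(y_*)^2=(1+r_*y_*)^3\,e^{2v_*-3u_*}.\tag{6}$$
Also $0.619<r_*<0.620$, $0.730<u_*<0.732$ and $1.179<v_*<1.181$.

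### 3.1 Part (a)

The next lemma is the key step. It has no error term.

**Lemma 7.** *If an extremal configuration has at least two doubles, each has mass $v\ge v_*$.*

*Proof.* Let the block consist of two doubles, and suppose $M=2v<M_*:=2v_*$. Replace it by three singles, each of mass $rv$. Inequality (3) becomes
$$\mathbb Ef_r(J)\le e^{-(1-3r/2)M},\qquad\big(f_r(0),\dots,f_r(4)\big)=\big(1,\tfrac32r,\tfrac{12}5r^2,4r^3,0\big).\tag{7}$$
Let $\pi_j^*=\gamma_jy_*^j/P(y_*)^2$. This is a probability distribution with mean $M_*\in(2,3)$. The sequence $\phi_j=\pi_j/\pi_j^*$ is proportional to $w_j(v/y_*)^j$, so it is log-concave.

*First take $r=2/3$.* Then (7) gives $\pi_4\ge\pi_2/15+5\pi_3/27$. As $\Pr(J\ge2)>0$, we get $\pi_4>0$. As $\mathbb EJ<4$ and there are no internal zeros, also $\pi_3>0$. Now $\pi_4/\pi_3=(y_*/16)\,\phi_4/\phi_3\ge5/27$, so
$$\zeta:=\frac{\phi_2}{\phi_3}\le\frac{\phi_3}{\phi_4}\le\frac{27y_*}{80}<\frac32 .$$

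*Next take $r=r_*$.* Put $\varepsilon=1-3r_*/2>0$ and $\psi(m)=e^{-\varepsilon m}-1+\varepsilon m$. The function $\psi$ is strictly increasing for $m\ge0$. Since $\varepsilon M_*<0.17$, we have $0<\psi_*:=\psi(M_*)<0.015$. Let
$$h_j=f_{r_*}(j)-1+\varepsilon j-\psi_* .$$
By (6), $\sum\pi_j^*h_j=0$. Moreover
$$h_0=h_1=-\psi_*,\qquad h_2=\tfrac{12}5r_*^2-3r_*+1-\psi_*>0.04,\qquad h_3=4r_*^3-\tfrac92r_*+2-\psi_*>0,\qquad h_4<0 .$$
We claim that $\mathbb Eh_J\ge0$.

Suppose $\zeta\ge1$. Log-concavity gives $\phi_4\le\phi_3$, $\phi_1\le\zeta^2\phi_3$ and $\phi_0\le\zeta^3\phi_3$. Therefore
$$\mathbb Eh_J=\sum_j\pi_j^*h_j(\phi_j-\phi_3)\ge\phi_3(\zeta-1)\Big[\pi_2^*h_2-\psi_*\big((\zeta+1)\pi_1^*+(\zeta^2+\zeta+1)\pi_0^*\big)\Big].$$
We have $\pi_1^*<9\pi_0^*$ and $\pi_2^*>23\pi_0^*$. So the bracket exceeds $\pi_0^*(0.92-0.015\cdot27.25)>0$.

Suppose $\zeta<1$. Then $\phi_0\le\phi_1\le\phi_2<\phi_3$. If $\phi_4\ge\phi_2$, then
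$$M-M_*=\sum_j\pi_j^*(j-M_*)(\phi_j-\phi_2)>0,$$
contrary to assumption. So $\phi_4<\phi_2$, and every term of $\mathbb Eh_J=\sum\pi_j^*h_j(\phi_j-\phi_2)$ is nonnegative.

This proves the claim. Hence $\mathbb Ef_{r_*}(J)\ge1-\varepsilon M+\psi(M_*)>e^{-\varepsilon M}$, contradicting (7). ∎

**Lemma 8.** *If $s>q$ and there is a double of mass $v\ge v_*$, then every single has mass $u\ge u_*$.*

*Proof.* Take the block of Lemma 5(b). Here $w_2>0$, since $s>q$. With $y=vw_3/w_2$, equation (4) says $u=\bar r(y)v$. If $y\le y_*$, then $u\ge r_*v_*=u_*$.

Let $y>y_*$. By log-concavity, $w_j(v/y)^j$ is nondecreasing for $0\le j\le3$. So the law of $J$ has a nondecreasing density with respect to the law whose generating function is proportional to
$$B(yz/v)=(1+y\bar r(y)z)P(yz).$$
The latter law has mean $\bar u(y)+\bar v(y)$. Hence $u+v=\mathbb EJ\ge\bar u(y)+\bar v(y)$. Since $u/v=\bar u(y)/\bar v(y)$, we get $u\ge\bar u(y)>u_*$. ∎

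Now let $N\ge c_*q$, and let $t$ be optimal. If $K\ge3$, then all types are at least 2, so $s\ge2N/3>1.8q$. But Lemma 6 gives $s\le5q/3$.

So the configuration consists of $a$ singles and $b$ doubles with $2a+3b=N$, and $s\ge N/2>q$. If $b\ge2$, then Lemmas 7 and 8, together with $v_*>\frac32u_*$, give
$$q\ge au_*+bv_*>\tfrac12Nu_*=N/c_* ,$$
a contradiction. Hence $b\le1$, that is, $t=\lfloor N/2\rfloor=t_0$. The formulas follow because all singles have equal mass. ∎

### 3.2 Part (b)

Suppose $2q\le p\le c_*q-7$ and that $t_0$ is optimal. Then $q\ge10$, $s=\lfloor p/2\rfloor$ and
$$q\ge u_*(s+3.5).\tag{8}$$
There is at most one double. All other parts are singles, of a common mass $u$. By Lemma 5(b), every cell has weight at most $u$, and
$$u_*<\frac qs\le u\le\frac q{s-2/3}.$$

Let $\sigma_j$ be the probability that $j$ given singles all lie in $\mathbf S$. Thus $\sigma_1=u$. For a block of two singles, the inequality $w_1^2\ge w_0w_2$ says that their indicators are negatively correlated. So $\sigma_2\le u^2$.

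Exchanging a cell of a set for a single outside the set never decreases its weight. So, given that $j$ specified singles lie in $\mathbf S$, any further single lies in $\mathbf S$ with probability at least $(q-j)/(s-j)$. Using $(s-2/3)^3\ge s(s-1)^2$, we obtain
$$\frac{\sigma_3}{u^3}\ge\frac{(q-1)(q-2)}{q^2}\cdot\frac{(s-2/3)^3}{s(s-1)(s-2)}\ge\theta:=\Big(1-\frac3q\Big)\frac{s-1}{s-2}.$$
Note that $\theta<1$, as $s\ge q$.

Now let the block consist of three singles, and put $\rho=uw_4/w_3$. Counting one-cell extensions of $(q-4)$-sets outside the block gives $(q-3)w_3\le(d+1)uw_4$. Hence $1+\rho\ge(s-2)/(d+1)$.

By (8), $3(s-1)/q<4.2$ and $d+1<(1-u_*)s-1.5<(1-u_*)(s-5.2)$. Therefore
$$\theta(1+\rho)>\frac{s-5.2}{d+1}>\frac1{1-u_*}=1+\rho_*,\qquad\text{where }\rho_*=r_*y_* .\tag{9}$$

Put $R=1/r_*\in(1.61,1.62)$, and replace the block by two doubles, each of mass $Ru$. The ratios $\tilde B_j/B_j$ for $j=0,\dots,3$ are $1,\ 2R/3,\ 5R^2/12,\ R^3/4$. Expand this sequence in the basis $\binom ji$ and use $\mathbb E\binom Ji=\binom3i\sigma_i$. This gives
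$$\frac{[z^q]\tilde BW}{Z_q}=1+A_1u-A_2\sigma_2+(A_3+A_4\rho)\sigma_3,$$
where
$$A_1=2R-3,\quad A_2=\frac{(2-R)(5R-6)}4,\quad A_3=\frac{(R-1)(2-R)^2}4,\quad A_4=\frac{R^4}{64}.$$
These satisfy $0<A_1<1$, $A_2>0$ and $0<A_3<A_4$. The mass increases by $A_1u$, so (3) implies
$$\theta(A_3+A_4\rho)\le\Gamma(u),\qquad\text{where }\Gamma(u)=\frac{A_2u^2+e^{A_1u}-1-A_1u}{u^3}.\tag{10}$$

The function $\Gamma$ is decreasing on $(0,1]$, because $(e^x-1-x)/x^3$ is. The same expansion for a binomial variable with parameters $3$ and $u_*$ gives
$$\frac{P(y_*)^2}{(1+\rho_*)^3}=1+A_1u_*-A_2u_*^2+(A_3+A_4\rho_*)u_*^3 .$$
By (6), the left side equals $e^{A_1u_*}$. So $\Gamma(u_*)=A_3+A_4\rho_*$. Now (9) yields
$$\theta(A_3+A_4\rho)=A_4\theta(1+\rho)-\theta(A_4-A_3)>A_3+A_4\rho_*=\Gamma(u_*)\ge\Gamma(u),$$
contradicting (10). ∎

## 4. Proof of Theorem 2

In both parts $t_0=N-q$, so the configuration with $t_0$ parts has exactly $q$ cells. Let $I_0$ be the value of $I$ on this set of cells. By the AM–GM inequality, $F(t_0)=2^{-I_0}$.

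For integers $i,j\ge0$ we have $\binom i2\ge ji-\binom{j+1}2$, with equality when $i\in\{j,j+1\}$. So in a configuration with $t$ parts,
$$I(S)\ge j|S|-t\binom{j+1}2,\tag{11}$$
with equality if $S$ meets every part in $j$ or $j+1$ cells.

(a) Take $j=\lfloor q/t_0\rfloor\ge k$, so that $I_0=jq-t_0\binom{j+1}2$. Let $t=t_0-d$ with $d\ge1$, and let $s=q+d$. By (11), every $q$-set has $I(S)\ge I_0+d\binom{j+1}2$. Maclaurin's inequality and the bound $\binom sq(q/s)^q(d/s)^d<1$ give
$$\frac{F(t)}{F(t_0)}\le2^{-d\binom{j+1}2}\binom sq\Big(\frac qs\Big)^q<\Big(\frac sd\,2^{-\binom{j+1}2}\Big)^d\le1 .$$
The last step uses $s/d\le q+1\le2^{\binom{k+1}2}$.

(b) Take $t=t_0-1>q/k$ and $j=\lfloor q/t\rfloor\le k-1$. There are $q+1$ cells, and all types are $j$ or $j+1$. Deleting a cell reduces $I$ by at least $j-1$. So, by (11), every $q$-set has
$$I(S)\le jq+1-t\binom{j+1}2\le I_0+1+\binom k2 .$$
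Giving all cells equal weight, we get
$$\frac{F(t)}{F(t_0)}\ge(q+1)\Big(\frac q{q+1}\Big)^q2^{-1-\binom k2}>\frac{q+1}{2e}\,2^{-\binom k2}>1.\qquad∎$$

## 5. The function $T$

From now on, implied constants are absolute unless stated otherwise. In particular, they do not depend on the types.

Write $Q_k(\xi)=\prod_i(1+r_i\xi)$ with all $r_i>0$. The function $Q_k'(\xi)/(kQ_k(\xi))=Q_{k-1}(\xi/2)/Q_k(\xi)$ decreases from 1 to 0. The maximum defining $g_k(\lambda)$ is attained at the unique point $\xi=\xi_k(\lambda)$ where this function equals $\lambda$. Thus
$$m_k(\lambda)=\lambda k\xi=\sum_i\frac{r_i\xi}{1+r_i\xi}.$$
By (1),
$$\eta_k(\lambda):=k-m_k(\lambda)=k\lambda\,\frac{Q_{k-1}(\xi)}{Q_{k-1}(\xi/2)} .$$
The last fraction is a product of $k-1$ factors of the form $(1+r\xi)/(1+r\xi/2)$. Hence
$$\eta_k\text{ is strictly increasing},\qquad\eta_k(\lambda)/\lambda\text{ is nonincreasing},\qquad\eta_k(\lambda)\le k2^{k-1}\lambda .\tag{12}$$

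Define
$$\Delta_k=(k+1)g_{k+1}-(k+2)g_k,\qquad D_k=-\lambda\Delta_k'=(k+1)m_{k+1}-(k+2)m_k .$$
Thus $\lambda_k$ is the least zero of $\Delta_k$. Put $\Lambda_1=\Lambda_2=2/3$, and $\Lambda_k=2^{-k}/5$ for $k\ge3$.

**Lemma 9.** *The numbers $\lambda_k$ exist, decrease strictly, and satisfy $\lambda_k=O(2^{-k(k+3)/2})$. There is an absolute constant $c>0$ such that:*

*(i) $D_k\ge c$ on $(0,\lambda_k]$;*

*(ii) $\Delta_k(\lambda)\le-c\min\{1,\log(\lambda/\lambda_k)\}$ on $[\lambda_k,\Lambda_k]$.*

*Proof.* Put $\ell_k=e^{-1}2^{-k(k+3)/2}$ and $G_k=(k+1)^22^k$. As $\lambda\to0$ we have $\lambda\xi_k\to1$, so
$$g_k=k\log(1/\lambda)-k-\binom k2\log2+o(1).$$
Hence $\Delta_k-\log(\ell_k/\lambda)\to0$. Also $D_k=1-(k+1)\eta_{k+1}+(k+2)\eta_k$. Using (12) and integrating, we get
$$|D_k-1|\le G_k\lambda,\qquad|\Delta_k-\log(\ell_k/\lambda)|\le G_k\lambda .\tag{13}$$

*The case $k\ge3$.* Here $G_k\ell_k<1/10$. By (13), $D_k\ge4/5$ on $(0,2\ell_k]$, and $\ell_k/2<\lambda_k<2\ell_k$. The convex function $\log(\ell_k/\lambda)+G_k\lambda$ is less than $-1/3$ at $2\ell_k$. At $\Lambda_k$ it equals
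$$\log5-1-\binom{k+1}2\log2+\frac{(k+1)^2}5 ,$$
which is $-0.349\ldots$ for $k=3$ and decreases with $k$. So $\Delta_k<-1/3$ on $[2\ell_k,\Lambda_k]$. This proves (i) and (ii).

*The case $k=1$.* Put $y=2\xi_2(\lambda)$, so that $\lambda=P'(y)/P(y)$. Then $\xi_1=y\bar r(y)$, $m_1=1-\lambda=\bar u(y)$ and $m_2=\bar v(y)$. By (5), $\Delta_1(\lambda)=\Delta(y)$, and $D_1$ has the sign of $y-2$. In particular $\lambda_1=1-u_*>0.26$ and $\alpha_1=1/c_*$.

*The case $k=2$.* Write $\xi_2(\lambda)=9\omega$. Then $D_2=9\lambda(\xi_3-8\omega)$ has the sign of
$$Q_2(4\omega)Q_2(9\omega)-Q_1(\tfrac92\omega)Q_3(8\omega)=36\omega^4-28\omega^3-\tfrac{23}2\omega^2-\tfrac52\omega .$$
This polynomial changes sign exactly once on $(0,\infty)$. It does so at some $\omega>1$, where $\lambda<11/119$.

So for $k=1,2$, the function $\Delta_k$ first decreases from $+\infty$ and then increases to its limit $0$ at $\lambda=1$. It therefore has a unique zero, which lies strictly before its only critical point. Statements (i) and (ii) follow by compactness and (13).

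Finally, $\lambda_2<11/119<\lambda_1$, and (13) gives $\lambda_2>\ell_2/2$. Since $\ell_{k+1}\le\ell_k/16$ for $k\ge2$, the sequence $(\lambda_k)$ is strictly decreasing. ∎

We have $\beta_k-\alpha_k=D_k(\lambda_k)/((k+1)(k+2))>0$. Also $\beta_k<\alpha_{k+1}$, because $m_{k+1}$ is decreasing. By (12), $\alpha_k\to1$. The slope of $T$ on $[\alpha_k,\beta_k]$ is $-1/D_k(\lambda_k)$. Hence **$T$ is nonincreasing and Lipschitz on $[0,1)$**.

## 6. Proofs of Theorem 3 and Corollary 4

A *Bernoulli sum* is a finite sum of independent $\{0,1\}$-valued random variables. Its distribution is log-concave. Darroch's theorem [3] states that every mode of a Bernoulli sum differs from its mean by less than 1. The tilting argument in the next proof is standard; see Pitman [5].

**Lemma 10.** *Let $Y$ be a Bernoulli sum with $|\mathbb EY-d|\le C_0$ and $\operatorname{Var}Y\ge d/C_0$, where the integer $d$ is large in terms of $C_0$. Then, for all integers $h$,*
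$$\Pr(Y=d+h)=\big(1+O_{C_0}(h^2/d)\big)\Pr(Y=d).$$

*Proof.* The support of $Y$ contains all integers within $\operatorname{Var}Y$ of $\mathbb EY$. For $|i-d|\le\sqrt d$, define $\tau$ by $e^\tau=\Pr(Y=i)/\Pr(Y=i+1)$.

Reweighting the law of $Y$ by $e^{\tau Y}$ gives a Bernoulli sum with modes $i$ and $i+1$. By Darroch's theorem its mean $\mu(\tau)$ is within 1 of $i$. For every real $\nu$, the derivative $\mu'(\nu)$ is the variance after reweighting by $e^{\nu Y}$. Checking each summand shows that this is at least $e^{-|\nu|}\operatorname{Var}Y$. Therefore
$$(1-e^{-|\tau|})\operatorname{Var}Y\le|i-d|+C_0+1,$$
so $\tau=O_{C_0}((|i-d|+1)/d)$.

Multiplying consecutive ratios proves the lemma for $|h|\le\sqrt d$. This range contains a mode of $Y$. So $\Pr(Y=d+h)/\Pr(Y=d)=O_{C_0}(1)$ for all $h$, which covers $|h|>\sqrt d$. ∎

**Proposition 11.** *Let $N\le3q$. For an extremal configuration put $m(\lambda)=\sum_im_{k_i}(\lambda)$. Let $j\ge1$.*

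*(a) If at least $j+2$ parts have type $j$, then $q\le m(\lambda_j)+O(1)$.*

*(b) If at least $j+1$ parts have type $j+1$, then $q\ge m(\lambda_j)-O(1)$.*

*Proof.* Put $\eta(\lambda)=s-m(\lambda)=\sum_i\eta_{k_i}(\lambda)$. We must show that $\eta(\lambda_j)\le d+O(1)$ in (a), and that $\eta(\lambda_j)\ge d-O(1)$ in (b).

We use the fact that $j+2$ parts of type $j$ have the same cost as $j+1$ parts of type $j+1$. The latter have one more cell. Let $d_0$ be a large absolute constant. Steps 1–3 treat $d\ge d_0$, and Step 4 treats $d<d_0$.

**Step 1: an independent model.** Put $\lambda=Z_{q+1}/Z_q$ and $\hat x_i=x_i/\lambda$. Counting one-cell extensions of $q$-sets and using (2), we get
$$(q+1)\lambda\le\sum_ik_ix_i(1-x_i)\le q-q^2/s .$$
So $\lambda\le2/3$. If $K\le2$, Lemma 5(b) gives $\hat x_i\ge x_i\ge\frac23\cdot\frac qs\ge\frac29$. If $K\ge3$, Lemma 6 gives $\hat x_i\ge2^{K-1}L_K$. Since $x_i\le1$, in all cases
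$$\lambda\le1/\hat x_i=O(4^{-K}).\tag{14}$$
In case (b) we have $K\ge j+1$, so the same bounds give $\lambda\le\Lambda_j$.

Let $X_i$ be independent variables with generating functions $Q_{k_i}(\hat x_iz)/Q_{k_i}(\hat x_i)$. Put $H_i=k_i-X_i$ and $H=\sum H_i$. By real-rootedness, all of these are Bernoulli sums. Conditioned on $H=d$, the vector $(X_i)$ has the law of $(|\mathbf S\cap\text{part }i|)$. The choice of $\lambda$ gives $\Pr(H=d)=\Pr(H=d-1)$. So $d$ is a mode of $H$, and $|\mathbb EH-d|<1$.

The ratio of the top two coefficients of $Q_k$ is $k2^{k-1}$. Hence the odds of the $k_i$ summands of $H_i$ add up to $k_i2^{k_i-1}/\hat x_i=O(K2^{-K})$. Consequently
$$\mathbb EH_i=O(K2^{-K}),\qquad\operatorname{Var}H_i=\Omega(\mathbb EH_i),\qquad\mathbb EX_i=\Omega(k_i).$$
For any block of at most $K+2$ parts, the sum of its $H_i$ therefore has second moment $O(1)$. The sum $Y$ of the remaining $H_i$ satisfies the hypotheses of Lemma 10 with an absolute $C_0$.

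**Step 2: $\eta(\lambda)=d+O(1)$.** Apply Lemma 10 with the block consisting of part $i$ alone. Together with (2), it gives
$$k_ix_i=\mathbb E(X_i\mid H=d)=\frac{\mathbb E\big[X_i(1+O(H_i^2/d))\big]}{\mathbb E\big[1+O(H_i^2/d)\big]}=(1+O(1/d))\,\mathbb EX_i .$$
Define $\lambda^{(i)}$ by $\xi_{k_i}(\lambda^{(i)})=\hat x_i$. Then
$$\lambda^{(i)}=\frac{\mathbb EX_i}{k_i\hat x_i}=(1+O(1/d))\lambda,\qquad\mathbb EH_i=\eta_{k_i}(\lambda^{(i)}).$$
By (12), $\eta(\lambda)=(1+O(1/d))\,\mathbb EH=d+O(1)$.

**Step 3: the exchange.** In (a), replace $j+2$ parts of type $j$ by $j+1$ parts of type $j+1$. In (b), do the reverse. Give each new part of type $k$ the cell weight $\lambda\xi_k(\lambda)$. By the definition of $g_k$,
$$\log\tilde B(1/\lambda)-\tilde M=\sum_{\text{new parts}}g_k(\lambda),\qquad\log B(1/\lambda)-M\le\sum_{\text{old parts}}g_k(\lambda).$$

Let $H_B$ be the sum of the $H_i$ over the old block. Define $H_{\tilde B}$ in the same way for the new block, with the same $\lambda$ and independently of $Y$. By (12) and (14), the Bernoulli sum $H_{\tilde B}$ has mean $O(K^22^K\lambda)=O(1)$, and hence second moment $O(1)$. Lemma 10 now gives
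$$\frac{[z^q]\tilde BW}{Z_q}=\frac{\tilde B(1/\lambda)}{B(1/\lambda)}\cdot\frac{\Pr(Y+H_{\tilde B}=d\pm1)}{\Pr(Y+H_B=d)}=\frac{\tilde B(1/\lambda)}{B(1/\lambda)}\,(1+O(1/d)),$$
with the plus sign in (a) and the minus sign in (b).

So (3) yields $\Delta_j(\lambda)\le O(1/d)$ in (a), and $\Delta_j(\lambda)\ge-O(1/d)$ in (b). By Lemma 9, these imply $\lambda_j\le(1+O(1/d))\lambda$ and $\lambda\le(1+O(1/d))\lambda_j$, respectively. Both claims now follow from (12) and Step 2.

**Step 4: $d<d_0$.** Part (b) is trivial. In (a), all types lie in $\{j-1,j,j+1\}$. Let $I$ be the number of pairs of cells that lie in a common part. Every $q$-set has $I(S)\ge I-dj$. So by Maclaurin's inequality,
$$Z_q\le\binom sq\Big(\frac qs\Big)^q2^{-I+dj}.$$

Make the exchange, and give all $s+1$ cells the weight $q/(s+1)$. The number of pairs in a common part becomes $I+j(j+3)/2$. Deleting $d+1$ cells removes at least $(d+1)(j-2-d)$ of them. By Theorem A,
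$$Z_q\ge\binom{s+1}q\Big(\frac q{s+1}\Big)^q2^{-I-j(j+3)/2+(d+1)(j-2-d)} .$$
Comparing the two bounds gives $s=O(2^{j(j+1)/2})$. By (12) and Lemma 9, $\eta(\lambda_j)\le s2^j\lambda_j=O(1)$. ∎

### Proof of Theorem 3

If $N>3q$, Theorem 1(a) applies. So let $N\le3q$. Suppose the extremal configuration has $a\ge1$ parts of type $k$ and $b\ge0$ parts of type $k+1$. Put
$$q^*=m(\lambda_k)=a(k+1)\alpha_k+b(k+2)\beta_k .$$
Since $N=a(k+1)+b(k+2)$ and $T$ is affine on $[\alpha_k,\beta_k]$, we have $NT(q^*/N)=a+b=t$. We use repeatedly that $T$ is nonincreasing and Lipschitz.

*First we show $NT(q/N)\ge t-O(1)$.* This holds whenever $q\le q^*+O(1)$.

* If $a\ge k+2$, Proposition 11(a) gives $q\le q^*+O(1)$.
* If $a\le k+1$ and $b\le k+2$, then $s=O(k^2)$. So $q-q^*\le s-q^*\le s2^k\lambda_k=O(1)$.
* If $a\le k+1$ and $b\ge k+3$, apply Proposition 11(a) with $j=k+1$. Since $D_k(\lambda_{k+1})>0$, we have $m_k(\lambda_{k+1})\le(k+1)\alpha_{k+1}$. Hence $q\le N\alpha_{k+1}+O(1)$, and so $NT(q/N)\ge N/(k+2)-O(1)\ge t-O(1)$.

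*Next we show $NT(q/N)\le t+O(1)$.* This holds whenever $q\ge q^*-O(1)$.

* If $b\ge k+1$, Proposition 11(b) gives $q\ge q^*-O(1)$.
* If $a,b\le k$, then $s=O(k^2)$. So $d=O(1)$, trivially when $K\le2$ and by Lemma 6 otherwise. Thus $q=s-d\ge q^*-O(1)$.
* If $b\le k<a$, then $N/(k+1)\le t+1$. It therefore suffices to show $q\ge N\beta_{k-1}-O(1)$. This is trivial for $k=1$. For $k\ge2$ it follows from Proposition 11(b) with $j=k-1$, because $(k+2)\beta_{k-1}<k+1$ and hence
$$m(\lambda_{k-1})-N\beta_{k-1}=b\big(m_{k+1}(\lambda_{k-1})-(k+2)\beta_{k-1}\big)\ge-k\,\eta_{k+1}(\lambda_{k-1})\ge-O(1).\qquad∎$$

### Proof of Corollary 4

(a) The hypothesis gives $N\le3q$, and a large $C_k$ forces $N$ to be large. By Theorem 3, all parts have type $k$ apart from $|N-(k+1)t|=O_k(1)$ exceptional ones. These all have type $k+1$, or all have type $k-1$.

Suppose there are at least $k+1$ exceptional parts. Proposition 11 then gives $q\ge\alpha_kN-O_k(1)$ in the first case and $q\le\beta_{k-1}N+O_k(1)$ in the second. Both are impossible when $C_k$ is large. So $|t-N/(k+1)|<1$. The formula follows because parts of equal type have equal weight.

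(b) By Theorem 3 and the definition of $T$, the types are bounded in terms of $x$, and
$$\sum_ig_{k_i}(\lambda)=\frac{Ng_k(\lambda)}{k+1}+o(q),\qquad m(\lambda)=q+o(q).$$
For the upper bound,
$$Z_q\le\lambda^qZ(1/\lambda)\le(e\lambda)^q\exp\sum_ig_{k_i}(\lambda).$$

For the lower bound, choose $\lambda'=\lambda+o(1)$ with $m(\lambda')=q$. Use the cell weights $\lambda'\xi_{k_i}(\lambda')$, whose total mass is $q$. The coefficient of $z^q$ is then
$$(e\lambda')^q\exp\Big(\sum_ig_{k_i}(\lambda')\Big)\Pr(X=q),$$
where $X$ is a Bernoulli sum with at most $N$ summands and mean $q$. By Darroch's theorem, $q$ is its mode, so $\Pr(X=q)\ge1/(N+1)$. Since $q!/q^q=e^{-q+o(q)}$, the result follows. ∎
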